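\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\ext}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:} }

\begin{document}

\title[A sharp condition on the obstacle for global existence]
{A sharp condition on the obstacle for global existence
for multiple speed systems of quasilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

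\maketitle

\section{Introduction}

In this paper we determine the compact obstacles in $\R^3$ outside of which the null condition guarantees global existence of small solutions to quadratic, quasilinear Dirichlet-wave systems. Metcalfe-Nakamura-Sogge \cite{MNS} obtained global solutions of multiple speed systems when the local energy decays exponentially, with a loss of regularity. We show that decay at any polynomial rate, however slow, is enough. We then show that this weaker condition is necessary. Outside of every obstacle that violates it, two explicit systems satisfying the null condition blow up for arbitrarily small, compactly supported data. We also lower the decay required of the data from $|x|^{-3/2}$ to $|x|^{-1}$, and we prove that this exponent is best possible.

In Minkowski space, global existence under the null condition is due to Christodoulou \cite{Chr} and Klainerman \cite{Kl86}. For multiple speeds, see Yokoyama \cite{Y} and Sideris-Tu \cite{SiTu}. Keel-Smith-Sogge \cite{KSS} treated star-shaped obstacles, and Metcalfe-Sogge \cite{MS} allowed trapped rays. The theorem of \cite{MNS} was extended in \cite{MNS2} to include higher order terms, which we do not consider here, and Katayama-Kubo \cite{KK} found a proof that avoids the scaling vector field. All of these exterior results concern obstacles with exponential local energy decay. Much less is known when the trapping is stable. Benomio, C\'ardenas-Avenda\~no, Pretorius and Sullivan \cite{BCPS} describe the small data problem for null forms on stably trapping backgrounds as largely unexplored, and they study a cubic model numerically. Kehle-Moschidis \cite{KM} use quasimodes to obtain growth of Sobolev norms for a quasilinear equation on Schwarzschild-AdS.

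Our existence proof follows the scheme of \cite{KK}. We commute only with the translations and the rotations
$$\Omega_{ij}=x_i\partial_j-x_j\partial_i,\qquad 1\le i<j\le3,$$
we compare with free waves by the cutoff method of Shibata-Tsutsumi \cite{ShTs}, and we obtain the extra decay of tangential derivatives by integrating along incoming rays. The linear input is that slow local decay improves itself if more derivatives are lost.

The difficulty in proving blow-up is that nothing is known about the obstacle except that it carries quasimodes. We therefore choose nonlinearities for which a cubic interaction is resonant and has a coefficient of definite sign, whatever the shape of the quasimode. The resulting growth is converted into blow-up in two ways. For a single speed we use Cauchy's inequality in a complex amplitude, together with Nirenberg's substitution $v\mapsto e^v$ (see \cite{Kl80}). For distinct speeds we use the test function method (see Mitidieri-Pohozaev \cite{MP}). A passage from linear instability to blow-up for a special null form system also appears in Anderson-Zbarsky \cite{AZ}, for perturbations of plane waves.

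Let us now describe the obstacles. Throughout, $\K\subset\{|x|<1\}$ is the closure of a nonempty open set with smooth boundary, and $\ext=\R^3\backslash\K$. Smooth functions on $\ext$ are smooth up to the boundary. We write $r=|x|$, $\la x\ra=(1+r^2)^{1/2}$ and $u'=\partial u=\nabla_{t,x}u$. Consider Dirichlet solutions of $(\partial_t^2-\Delta)u=0$ whose data lie in $(H^2\cap H^1_0)\times H^1_0$ and vanish for $|x|\ge4$. The hypothesis of \cite{MNS} is that for some $c>0$
\begin{equation}\label{exp}
\|u'(t)\|_{L^2(|x|<4)}\le Ce^{-ct}\|u'(0)\|_{H^1}.
\end{equation}
Ours is that for some $\delta>0$
\begin{equation}\label{poly}
\|u'(t)\|_{L^2(|x|<4)}\le C(1+t)^{-\delta}\|u'(0)\|_{H^1}.
\end{equation}
We shall see that \eqref{poly} is equivalent to the following stationary condition: there is an $M\ge1$ such that
\begin{equation}\label{Q}
\|\psi\|_2\le\lambda^M\|(\Delta+\lambda^2)\psi\|_2
\end{equation}
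for all $\lambda\ge M$ and all $\psi\in H^2\cap H^1_0(\ext)$ vanishing for $|x|\ge4$.

It was suggested in \cite{MNS} that the rate $(1+t)^{-1-\delta}$ might suffice, but no obstacle with only polynomial decay was known to the authors. Such obstacles exist. If the outward normal $\mathbf n$ of $\K$ satisfies $x_1\mathbf n_1\ge0$, then \eqref{Q} holds. This is contained in the resolvent estimates of Chandler-Wilde, Spence, Gibbs and Smyshlyaev \cite{CSGS}, and we include the short proof. Examples are a solid torus, any finite number of disjoint balls with coplanar centers, and two rounded cubes placed side by side. For the last of these, no rate faster than $t^{-1}$ is possible in \eqref{poly}; see \S8. On the other hand, \eqref{Q} fails for a spherical shell with a hole at one pole, because of the whispering gallery modes along its inner equator.

We study the systems
\begin{equation}\label{sys}
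\begin{cases}
\Box_{c_I}u^I=Q^I(du,d^2u),\quad 1\le I\le D,\quad (t,x)\in\R_+\times\ext,\\
u|_{\partial\K}=0,\\
u(0,\cdot)=f,\quad\partial_tu(0,\cdot)=g,
\end{cases}
\end{equation}
where $\Box_c=\partial_t^2-c^2\Delta$. The speeds $c_I$ are positive and need not be distinct. With $\partial_0=\partial_t$,
\begin{equation}\label{nonlin}
Q^I=\sum_{J,K}\Bigl(\sum_{j,k=0}^3A^{I,jk}_{JK}\partial_ju^J\partial_ku^K
+\sum_{j,k,l=0}^3B^{IJ,jk}_{K,l}\partial_lu^K\partial_j\partial_ku^J\Bigr).
\end{equation}
The coefficients are real constants, and $B^{IJ,jk}_{K,l}=B^{JI,jk}_{K,l}=B^{IJ,kj}_{K,l}$. The null condition requires that, whenever $c_I=c_J=c_K$,
\begin{equation}\label{null}
\sum_{j,k}A^{I,jk}_{JK}\xi_j\xi_k=\sum_{j,k,l}B^{IJ,jk}_{K,l}\xi_j\xi_k\xi_l=0
\quad\text{if}\quad\xi_0^2=c_I^2(\xi_1^2+\xi_2^2+\xi_3^2).
\end{equation}
For distinct speeds these are exactly the systems of \cite{MNS}.

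Smooth data are called compatible if all the functions $\partial_t^ju(0,\cdot)$ computed formally from \eqref{sys} vanish on $\partial\K$. With $Z=\{\partial_1,\partial_2,\partial_3,\Omega_{ij}\}$, we measure the data by
$$\|(f,g)\|_{N,p}=\sum_{|\alpha|\le N}\sup_{\ext}
\Bigl(\la x\ra^p|Z^\alpha f|+\la x\ra^{p+1}\bigl(|Z^\alpha\nabla f|+|Z^\alpha g|\bigr)\Bigr).$$
By Sobolev's inequality on dyadic shells, the norm used in \cite{MNS}, taken with $N+3$ derivatives, controls $\|(f,g)\|_{N,3/2}$.

Our first result is the following.

\begin{theorem}\label{thm1}
Suppose that $\K$ satisfies \eqref{poly} or, equivalently, \eqref{Q}. Then there is an integer $N$ and, for each system \eqref{sys}--\eqref{null}, an $\e_0>0$ with the following property. If $(f,g)$ are smooth, compatible and $\e=\|(f,g)\|_{N,1}\le\e_0$, then \eqref{sys} has a unique solution $u\in C^\infty([0,\infty)\times\overline\ext)$. Moreover,
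$$|\partial u^I(t,x)|\le C\e\min\bigl\{(1+t+r)^{-1},\ \la r\ra^{-1}\la c_It-r\ra^{-3/4}\bigr\}.$$
\end{theorem}

For the converse, let $Q_0(u,v)=\partial_tu\,\partial_tv-\nabla u\cdot\nabla v$ and consider
\begin{equation}\label{ex1}
\Box_1u=0,\qquad\Box_1v=Q_0(u,v)-Q_0(v,v)
\end{equation}
for complex valued $u$ and $v$. This is a single speed system of four real equations, and it satisfies the classical null condition. Consider also the real system with distinct speeds
\begin{equation}\label{ex2}
\begin{aligned}
\Box_1u^1&=0,&\Box_9u^4&=\partial_tu^1\partial_tu^3,\\
\Box_7u^2&=0,&\Box_2u^5&=|\partial u^4|^2+|\partial u^6|^2,\\
\Box_5u^3&=2\partial_tu^1\partial_tu^2-50\nabla u^1\cdot\nabla u^2,\qquad
&\Box_3u^6&=|\partial u^5|^2.
\end{aligned}
\end{equation}
It has no self-interactions, so it satisfies \eqref{null}.

\begin{theorem}\label{thm2}
Suppose that $\K$ does not satisfy \eqref{Q}, and consider the Dirichlet problem for either \eqref{ex1} or \eqref{ex2}. For every $N$ there are arbitrarily small $\e>0$ and smooth compatible data, vanishing for $|x|\ge15$ and satisfying $\|f\|_{C^N}+\|g\|_{C^N}\le\e$, for which there is no smooth solution on $[0,\e^{-4}]\times\overline\ext$.
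\end{theorem}

Thus even almost global existence fails for these obstacles. Call a system stable outside $\K$ if, for some $N$, all smooth compatible data with $\|(f,g)\|_{N,1}$ small enough give global smooth solutions. The two theorems yield the following characterization, which is unchanged if smallness is measured in the norm of \cite{MNS}.

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\K$ satisfies \eqref{poly}.
\item[(ii)] Every system \eqref{sys}--\eqref{null} is stable outside $\K$.
\item[(iii)] Every such system with distinct speeds is stable outside $\K$.
\item[(iv)] The single system \eqref{ex1} is stable outside $\K$.
\end{enumerate}
\end{corollary}

Our last result applies to the two rounded cubes, so the exponent $p=1$ in Theorem \ref{thm1} cannot be lowered.

\begin{theorem}\label{thm3}
Suppose that $\ext$ is connected and contains an open right circular cylinder whose two ends lie in $\partial\K$. Then there is a single speed semilinear system satisfying \eqref{null} with the following property. For every $N$ and $0\le p<1$ there are smooth, compatible, compactly supported data with $\|(f,g)\|_{N,p}$ arbitrarily small for which there is no global smooth solution.
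\end{theorem}

In \S2 we derive local energy decay from \eqref{Q}. The $L^2$ estimates are in \S3, the pointwise estimates in \S4, and the null form and Sobolev estimates in \S5. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in \S6, \S7 and \S8, respectively.

\section{Local Energy Decay.}

Let $\Lambda=\sqrt{-\Delta}$, where $\Delta$ carries the Dirichlet condition. We write $\partial^{\le n}u$ for the collection of space-time derivatives of order at most $n$. Fix a radial $\chi\in C_0^\infty(\{|x|<1\})$ equal to one near $\K$, and put $\theta=1-\chi$. Products with $\theta$ are extended by zero to $\R^3$. Fix also a smooth radial $\tilde\chi$ equal to one for $|x|\le3$ and to zero for $|x|\ge4$.

The links between quasimodes, resolvent bounds and local decay are well known in principle; see Burq \cite{Burq}, Stefanov \cite{St}, Bony-Petkov \cite{BP} and Christianson \cite{Ch}. We prove the versions that we need.

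For $\im\lambda>0$ let $R(\lambda)=(-\Delta-\lambda^2)^{-1}$, and let $R_0(\lambda)$ be the free resolvent. If \eqref{Q} holds then $\ext$ is connected, since the eigenfunctions of a bounded component would violate it. We use the following classical fact (see \cite{LP} or \cite[Chapter 4]{DZ}). For connected $\ext$, the family $R(\lambda):L^2_{\rm comp}\to H^2_{\rm loc}$ extends holomorphically to a neighborhood of $\{\im\lambda\ge0\}$, and for real $\lambda\ne0$ it gives the outgoing solution.

\begin{lemma}\label{resolvent}
Assume \eqref{Q}. For all $\rho\ge4$ and $k\ge0$ there is a $C$ such that
$$\|\partial_\lambda^kR(\lambda)F\|_{H^1(|x|<\rho)}\le C\la\lambda\ra^C\|F\|_2,\qquad\lambda\in\R,$$
whenever $F$ vanishes for $|x|>\rho$.
\end{lemma}

\pf{Lemma \ref{resolvent}}
By holomorphy and complex conjugation we may take $\lambda$ large and positive. Suppose first that $k=0$ and that $F$ vanishes for $|x|>1$. Put $u=R(\lambda)F$ and $X=\|u\|_{L^2(|x|<3)}$. For $r>1$, expand $ru$ in an orthonormal basis of spherical harmonics. The coefficient $v(r)$ of a harmonic with eigenvalue $\mu\ge0$ solves
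$$v''+(\lambda^2-\mu r^{-2})v=0,$$
and $e^{-i\lambda r}(v,v')\to(a,i\lambda a)$ as $r\to\infty$ for some $a$. The Wronskian $\im(\bar vv')$ equals $\lambda|a|^2$. Summing over the basis and using Green's formula, we get
\begin{equation}\label{flux}
\lambda\sum|a|^2\le X\|F\|_2.
\end{equation}

The function $E=|v'|^2+(\lambda^2-\mu r^{-2})|v|^2$ is nondecreasing with limit $2\lambda^2|a|^2$, and $(r^2E)'=2r(|v'|^2+\lambda^2|v|^2)$. Hence, for $1<r_0\le3$,
$$\int_3^\rho(|v'|^2+\lambda^2|v|^2)\,dr\le2\rho^2\lambda^2|a|^2+(\mu-r_0^2\lambda^2)|v(r_0)|^2.$$
If $\mu\le9\lambda^2$, we take $r_0=3$ and drop the last term. Otherwise we take $r_0=3/2$. In this case $y=|v|^2$ satisfies $y''\ge\mu y/4$ on $(1,2)$, and so
$$y(\tfrac32+s)+y(\tfrac32-s)\ge2y(\tfrac32)\cosh(\sqrt\mu\,s/2),\qquad0\le s<\tfrac12.$$
Integration in $s$ gives $\mu y(\frac32)\le Ce^{-\lambda/2}\int_1^2y\,dr$. Summing and using \eqref{flux}, we find
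\begin{equation}\label{annulus}
\int_{3<|x|<\rho}(|u|^2+|\partial_ru|^2)\,dx\le C\lambda X\|F\|_2+Ce^{-\lambda/2}X^2.
\end{equation}
Now \eqref{Q}, applied to $\tilde\chi u$, gives
$$X\le C\lambda^M\bigl(\|F\|_2+(\lambda X\|F\|_2)^{1/2}+e^{-\lambda/4}X\bigr).$$
Thus $X\le C\lambda^{2M+1}\|F\|_2$. Since $\rho$ is arbitrary, \eqref{annulus} and elliptic regularity finish this case.

For $\im\lambda>0$, commuting $\theta$ with $\Delta$ gives
$$R\theta=(\theta-R[\Delta,\chi])R_0,\qquad\theta R=R_0(\theta+[\Delta,\chi]R).$$
Since $\partial_\lambda R=2\lambda R^2$, and likewise for $R_0$, we obtain
\begin{equation}\label{vodev}
\partial_\lambda R=2\lambda R(1-\theta^2)R+(\theta-R[\Delta,\chi])(\partial_\lambda R_0)(\theta+[\Delta,\chi]R).
\end{equation}
This is an infinitesimal form of an identity of Vodev \cite{V}. These identities extend to real $\lambda$ as maps $L^2_{\rm comp}\to H^1_{\rm loc}$. The explicit kernel of $R_0$ shows that each $\partial_\lambda^kR_0$ is $O(\la\lambda\ra)$ between these spaces. Writing $R=R\chi+R\theta$, we get the lemma for $k=0$. The general case follows by induction from \eqref{vodev}.\qed

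\begin{proposition}\label{decay}
Assume \eqref{Q}. There is an integer $\ell$, depending only on $\K$, with the following property. Let $w$ be smooth on $(-\infty,T]\times\overline\ext$ and vanish on $\partial\K$ and for $t\le0$. Suppose that $G=\Box_cw$ vanishes for $|x|>8$. Then for every $n$
$$\|\partial^{\le n}w(t)\|_{L^\infty(|x|<4)}\le C\int_0^t\la t-s\ra^{-2}\|\partial^{\le n+\ell}G(s)\|_2\,ds.$$
\end{proposition}

\pf{Proposition \ref{decay}}
We may take $c=1$. Let $S(t)=1_{t>0}\Lambda^{-1}\sin t\Lambda$, restricted on both sides to $|x|<8$. Let $S_j$ be its convolution in $t$ with $j$ copies of $1_{t>0}e^{-t}$. Then $S_j$ vanishes for $t<0$, grows at most linearly, and satisfies
$$\int e^{i\lambda t}S_j(t)\,dt=(1-i\lambda)^{-j}R(\lambda),\qquad\im\lambda>0.$$
Letting $\im\lambda\to0$, we see that this holds for real $\lambda$ in the sense of distributions. By Lemma \ref{resolvent}, for large $j$ the right side and its first two derivatives are integrable. Therefore $\|S_j(t)\|_{L^2\to L^2}\le C\la t\ra^{-2}$.

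On $|x|<8$ we have $\partial_t^iw=S_j*(1+\partial_t)^j\partial_t^iG$, which bounds the time derivatives of $w$ in $L^2(|x|<8)$. By Sobolev's inequality and local elliptic regularity, the left side in the proposition is at most
$$C\sum_{i\le n+4}\|\partial_t^iw(t)\|_{L^2(|x|<8)}+C\|\partial^{\le n+2}G(t)\|_2.$$
The last term is at most $C\int_{t-1}^t\|\partial^{\le n+3}G(s)\|_2\,ds$, so $\ell=j+4$ will do.\qed

\medskip
Next we remove the support assumption.

\begin{lemma}\label{compare}
Assume \eqref{Q}, and let $0<c\le1$. Let $u$ be smooth on $[0,T]\times\overline\ext$ and vanish on $\partial\K$, and put $F=\Box_cu$. Let $u_0$ solve $\Box_cu_0=\theta F$ in $\R^3$ with the Cauchy data of $\theta u$. After increasing $\ell$, we have for every $n$
\begin{multline*}
\|\partial^{\le n}u(t)\|_{L^\infty(|x|<2)}\le C\la t\ra^{-2}\sup_{s\le\min(1,T)}\|\partial^{\le n+\ell}u(s)\|_{L^2(|x|<3)}\\
+C\int_0^t\la t-s\ra^{-2}\bigl\|\partial^{\le n+\ell}(F,u_0)(s)\bigr\|_{L^2(|x|<3)}\,ds.
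\end{multline*}
\end{lemma}

\pf{Lemma \ref{compare}}
For $t\le1$ this is Sobolev's inequality. Put $u_1=u-\theta u_0$. Its Cauchy data and
$$\Box_cu_1=(1-\theta^2)F-c^2[\Delta,\chi]u_0$$
vanish for $|x|>1$. In particular $u_1=0$ when $t\le1$ and $|x|>2$. Multiply $u_1$ by a smooth function of $t$ which is zero for $t\le0$ and one for $t\ge1$, and apply Proposition \ref{decay}. This bounds $u_1$ for $t\ge1$. The term $\theta u_0$ is bounded by Sobolev's inequality on $[t-1,t]\times\{|x|<3\}$.\qed

\begin{proposition}\label{equiv}
Conditions \eqref{poly} and \eqref{Q} are equivalent. They hold if $x_1\mathbf n_1\ge0$ on $\partial\K$.
\end{proposition}

\pf{Proposition \ref{equiv}}
Assume \eqref{Q}, and let $u$ be as in \eqref{poly} with $\|u'(0)\|_{H^1}=1$. Let $u_h$ be a mollification of $u$ in $t$ at scale $h\le1$. Conservation of energy gives $\|(u-u_h)'(t)\|_2\le Ch$. By elliptic regularity $u_h$ is smooth, and $\|\partial^{\le j}u_h(t)\|_2\le C_jh^{-j}$ for $0\le t\le1$. Cutting off in time as above and applying Proposition \ref{decay}, we get
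$$\|u'(t)\|_{L^2(|x|<4)}\le Ch+Ct^{-2}h^{-\ell-2},\qquad t\ge1.$$
The choice $h=t^{-2/(\ell+3)}$ gives \eqref{poly}.

Conversely, let $\psi$ be as in \eqref{Q}, with $\|\psi\|_2=1$ and $\|(\Delta+\lambda^2)\psi\|_2\le1$. Then $\|\psi\|_{H^1}\le C\lambda$. The solution with data $(0,\psi)$ has $\partial_tu=\cos(t\Lambda)\psi$. Since $|\cos ts-\cos t\lambda|\le t|s^2-\lambda^2|/\lambda$ for $s\ge0$,
\begin{equation}\label{persist}
\|u'(t)\|_{L^2(|x|<4)}\ge1-t\lambda^{-1}\|(\Delta+\lambda^2)\psi\|_2,\qquad t\in2\pi\lambda^{-1}\mathbb N.
\end{equation}
If \eqref{poly} holds, $\lambda$ is large and $t$ is comparable to $\lambda^{2/\delta}$, the left side is at most $1/2$. This gives \eqref{Q}.

Finally, for real $\psi$, integration by parts gives
$$-\int(2x_1\partial_1\psi+\psi)(\Delta+\lambda^2)\psi\,dx
=2\|\partial_1\psi\|_2^2+\int_{\partial\K}x_1\mathbf n_1|\partial_{\mathbf n}\psi|^2\,dS.$$
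We also have $\|\psi\|_2\le8\|\partial_1\psi\|_2$. So if $x_1\mathbf n_1\ge0$, then $\|\psi\|_2\le C\|(\Delta+\lambda^2)\psi\|_2$.\qed

\section{$L^2$ Estimates.}

In \S\S3--6 we assume \eqref{Q}. By rescaling $t$, we also assume that all speeds are at most one. Constants are independent of $T$.

\begin{lemma}\label{ILED}
If $u$ is as in Lemma \ref{compare} and vanishes for large $x$, then
$$\|\partial^{\le n}u\|_{L^2([0,T]\times\{|x|<2\})}
\le C\sup_{s\le\min(1,T)}\|\partial^{\le n+\ell}u'(s)\|_2+C\int_0^T\|\partial^{\le n+\ell}F(s)\|_2\,ds.$$
\end{lemma}

\pf{Lemma \ref{ILED}}
In Minkowski space one has
$$\|v\|_{L^2([0,T]\times\{|x|<3\})}\le C\|v'(0)\|_2+C\int_0^T\|\Box_cv(s)\|_2\,ds$$
for $v$ vanishing for large $x$; see \cite[Lemma 2.2]{SS}. Apply this to $\partial^{\le n+\ell}u_0$, and use Young's inequality in Lemma \ref{compare}, noting that $\la t\ra^{-2}\in L^1\cap L^2$. Undifferentiated terms are handled by $\|u\|_{L^2(|x|<3)}\le C\|\nabla u\|_2$.\qed

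\medskip
To absorb the loss of derivatives, we let each rotation count as
$$m=\ell+3$$
derivatives. Let $\Gamma$ denote any operator $\partial^\alpha\Omega^\mu$, where $\Omega^\mu$ is a product of $|\mu|$ rotations, and set
$$\ord\Gamma=|\alpha|+m|\mu|,\qquad|u|_n=\sum_{\ord\Gamma\le n}|\Gamma u|.$$
Each $\Gamma$ commutes with $\Box_c$. Since the commutator of a translation and a rotation is a translation, $|u'|_n$ is comparable to $\sum_{\ord\Gamma\le n}|(\Gamma u)'|$.

Given a solution $u$ of \eqref{sys}, put $\gamma^{IJ,jk}=-\sum_{K,l}B^{IJ,jk}_{K,l}\partial_lu^K$ and
$$(\Box V)^I=\Box_{c_I}V^I,\qquad(\Box_\gamma V)^I=\Box_{c_I}V^I+\sum_{J,j,k}\gamma^{IJ,jk}\partial_j\partial_kV^J.$$
The Leibniz rule gives
\begin{equation}\label{leibniz}
|Q|_{n-1}\le C|u'|_{[n/2]}|u'|_n,\qquad
\sum_{\ord\Gamma\le n}|\Box_\gamma\Gamma u|\le C|u'|_{[(n+1)/2]}|u'|_n.
\end{equation}

\begin{proposition}\label{energy}
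Let $k\ge m$ and $0<\delta<1$. There are $\eta,C>0$ with the following property. Let $u$ be a smooth solution of \eqref{sys} on $[0,T]$ which vanishes for large $x$ and satisfies $|u'|_k\le\eta/(1+t)$. Then $\E(t)=\|\,|u'(t)|_{2k}\|_2$ satisfies
$$\E(t)\le C(1+t)^\delta\E(0).$$
\end{proposition}

\pf{Proposition \ref{energy}}
Put $n=2k$. Let $V$ range over the functions
$$\partial_t^ju\quad(j\le n),\qquad\theta\,\partial_t^j\Omega^\mu u\quad(|\mu|\ge1,\ j+m|\mu|\le n).$$
They all vanish on $\partial\K$. We claim that $\E_0=\sum_V\|V'\|_2$ is comparable to $\E$. Clearly $\E_0\le C\E$. For any $w$ vanishing on $\partial\K$, elliptic regularity gives
\begin{equation}\label{elliptic}
\|\partial^{\le s}w'\|_2\le C\sum_{j\le s}\|\partial_t^jw'\|_2+C\|\partial^{\le s-1}\Box w\|_2.
\end{equation}
Taking $w=u$ and $s=n$, and using \eqref{leibniz}, we get $\|\partial^{\le n}u'\|_2\le C\E_0+C\eta\E$. Next take $w=\theta\Omega^\mu u$ and $s=n-m|\mu|$. The contributions of $[\Box,\theta]\Omega^\mu u$ and of $\chi\Omega^\mu u$ are supported in $|x|<1$ and are bounded by $C\|\partial^{\le n}u'\|_2$. Hence $\E\le C\E_0+C\eta\E$, which proves the claim for small $\eta$.

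By the symmetry of $\gamma$ and the boundary condition, we have the usual energy inequality
$$\|V'(t)\|_2^2\le C\|V'(0)\|_2^2+C\int_0^t\!\int\bigl(|\partial_tV|\,|\Box_\gamma V|+|\gamma'|\,|V'|^2\bigr)\,dx\,ds.$$
The only part of $\Box_\gamma V$ not covered by \eqref{leibniz} is $[\Box_\gamma,\theta]\partial_t^j\Omega^\mu u$. It is supported in $|x|<1$. There both it and $\partial_tV$ are bounded by $C|\partial^{\le n-m+2}u|$, since $j+|\mu|+1\le n-m+2$. Thus
$$\E(t)^2\le C\E(0)^2+C\eta\int_0^t\frac{\E(s)^2}{1+s}\,ds+C\int_0^t\|\partial^{\le n-m+2}u(s)\|^2_{L^2(|x|<1)}\,ds.$$
The last integrand is at most $C\E(s)^2$, so Gronwall's inequality gives $\E(t)\le C\E(0)$ for $t\le1$. Since $n-m+2+\ell=n-1$, Lemma \ref{ILED} and \eqref{leibniz} now bound the last integral by
$$C\E(0)^2+C\eta^2\Bigl(\int_0^t\frac{\E(s)}{1+s}\,ds\Bigr)^2.$$
Therefore $Y=\sup_{t\le T}(1+t)^{-\delta}\E(t)$ satisfies
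$$Y^2\le C\E(0)^2+C(\eta\delta^{-1}+\eta^2\delta^{-2})Y^2.$$
For small $\eta$ the last term can be absorbed.\qed

\section{Pointwise Estimates.}

We use the weights
$$\tau=1+t+r,\qquad q_c=\la ct-r\ra,\qquad q_J=q_{c_J},\qquad q=\min_Jq_J.$$

\begin{lemma}\label{ray}
Let $\Sigma$ be a segment in the quadrant $t,r\ge0$ whose slope $dr/dt$ is neither $0$ nor $c_J$. If $0\le\nu\le1$ and $\nu<b$, then
$$\int_\Sigma\tau^\nu\la r\ra^{-1}q_J^{-b}\,dt\le C,$$
where $C$ depends on $\Sigma$ only through its slope.
\end{lemma}

\pf{Lemma \ref{ray}}
Since $\tau\le C\max(\la r\ra,q_J)$, the integrand is at most $C\la r\ra^{\nu-1-b}+Cq_J^{\nu-1-b}$. Both $r$ and $c_Jt-r$ are nonconstant affine functions of $t$ on $\Sigma$.\qed

\medskip
For the rest of this section, fix $0<c\le1$ and let
\begin{equation}\label{param}
W=\tau^a\la r\ra^{-2}q^{-b},\qquad a\ge0,\quad\kappa>0,\quad a+\kappa\le1,\quad a+\kappa<b.
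\end{equation}
On the incoming segment $r+ct=\sigma$, the weight $\tau$ is comparable to $\la\sigma\ra$. So Lemma \ref{ray}, with $\nu=a+\kappa$, gives
\begin{equation}\label{incoming}
\int_{r+ct=\sigma}rW\,dt\le C\la\sigma\ra^{-\kappa}.
\end{equation}

\begin{lemma}\label{free}
Suppose that $|\Box_cv|\le W+1_{r\le1}\la t\ra^{-\kappa}$ on $[0,T]\times\R^3$, and that $\la x\ra|v|+\la x\ra^2|v'|\le1$ at $t=0$. Then $|v|\le C\tau^{-\kappa}$, provided that
\begin{equation}\label{proviso}
\kappa<1\qquad\text{or}\qquad r\le\max(3,ct/2).
\end{equation}
\end{lemma}

\pf{Lemma \ref{free}}
The mean of a radial function $h(|y|)$ over the sphere $|y-x|=ct$ is $(2rct)^{-1}\int_{|ct-r|}^{ct+r}\sigma h(\sigma)\,d\sigma$. By Kirchhoff's formula, the data therefore contribute at most
\begin{equation}\label{kirchhoff}
C\tau^{-1}+\frac Cr\int_{|ct-r|}^{ct+r}\la\sigma\ra^{-\kappa}\,d\sigma.
\end{equation}
For the same reason, the forcing term contributes at most
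$$\frac1{2cr}\int_0^t\int_{|r-c(t-s)|}^{r+c(t-s)}\rho\sup_{|y|=\rho}|\Box_cv(s,y)|\,d\rho\,ds.$$
On this region $\sigma=\rho+cs$ lies between $|ct-r|$ and $ct+r$. The bound \eqref{incoming} also holds with $1_{r\le1}\la t\ra^{-\kappa}$ in place of $W$. Hence the double integral is again bounded by \eqref{kirchhoff}.

If $r\le\max(3,ct/2)$, the interval in \eqref{kirchhoff} has length at most $2r$, and $\la\sigma\ra$ is comparable to $\tau$ on it. Otherwise $r$ is comparable to $\tau$, and the integral is $O(\tau^{1-\kappa})$ when $\kappa<1$.\qed

\medskip
Let $\bar\partial=(\partial_t+c\partial_r,\ \nabla-\frac xr\partial_r)$ denote the derivatives tangent to the outgoing cones. For $r\ge1$, let $\Sigma(t,x)$ be the radial outgoing ray of speed $c$ that ends at $(t,x)$, followed backwards until it meets $\{t=0\}$ or $\{r=1\}$. On this ray $q_c$ is constant, and $q_c\le C\tau$.

\begin{proposition}\label{pointwise}
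Let $u$ be smooth on $[0,T]\times\overline\ext$ and vanish on $\partial\K$ and for large $x$. Put $F=\Box_cu$, assume \eqref{param}, and suppose that
$$|F|_{n+3m}\le W,\qquad\la x\ra|u(0,x)|_{n+3m}+\la x\ra^2|u'(0,x)|_{n+3m}\le1.$$
Then, wherever \eqref{proviso} holds,
\begin{equation}\label{pt1}
|u|_{n+2m}\le C\tau^{-\kappa}.
\end{equation}
If in addition $a+\kappa<1$, then for $r\ge1$
\begin{align}
r\sum_{\ord\Gamma\le n}|\bar\partial\Gamma u|&\le C\tau^{-\kappa},\label{pt2}\\
r|u'|_n&\le Cq_c^{-\kappa}+C\int_{\Sigma(t,x)}r|F|_n\,dt.\label{pt3}
\end{align}
\end{proposition}

\pf{Proposition \ref{pointwise}}
We apply Lemma \ref{compare} with $n+2m+1$ derivatives on the left, and hence $n+3m-2$ on the right. The supremum over $s\le1$ is bounded, by the energy inequality and \eqref{elliptic}. For $r\le3$, the derivatives of $F$ are $O(\la t\ra^{-\kappa})$ because $a-b<-\kappa$, and those of $u_0$ are $O(\la t\ra^{-\kappa})$ by Lemma \ref{free}. Therefore
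$$|\partial^{\le n+2m+1}u|\le C\la t\ra^{-\kappa},\qquad r<2.$$
Since $\Box_c(\theta u)=\theta F+c^2[\Delta,\chi]u$, Lemma \ref{free} now applies to $\Gamma(\theta u)$ for $\ord\Gamma\le n+2m$. This proves \eqref{pt1}.

If $a+\kappa<1$, then \eqref{pt1} holds everywhere with some $\kappa'>\kappa$ in place of $\kappa$. Let $\ord\Gamma\le n$, $V=r\Gamma u$ and $D_\pm=\partial_t\pm c\partial_r$. We have
$$D_+D_-V=c^2r^{-1}\sum_{i<j}\Omega_{ij}^2\Gamma u+r\Gamma F.$$
Thus, for $r\ge1$,
\begin{equation}\label{transport}
|D_+D_-V|\le C\tau^{-\kappa}r^{-1-(\kappa'-\kappa)}+r|F|_n.
\end{equation}
At $t=0$ we have $|D_\pm V|\le C\tau^{-1}$. Integrating \eqref{transport} along the incoming ray and using \eqref{incoming}, we get $|D_+V|\le C\tau^{-\kappa}$. Since $r|\bar\partial\Gamma u|\le C|D_+V|+C|u|_{n+m}$, this proves \eqref{pt2}.

At the initial point of $\Sigma(t,x)$ we have $|D_-V|\le C\tau^{-\kappa}\le Cq_c^{-\kappa}$, either by the hypothesis on the data or by \eqref{pt1}. Integrating \eqref{transport} along $\Sigma(t,x)$ bounds $|D_-V|$ by the right side of \eqref{pt3}. Finally, $r|(\Gamma u)'|\le C(|D_+V|+|D_-V|+|u|_{n+m})$.\qed

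\section{Null Form and Sobolev-type Estimates.}

Both estimates of this section are standard; compare \cite{KK} and \cite{MNS}. Let $Q^I_{JK}$ denote the summand of \eqref{nonlin} with indices $J,K$.

\begin{lemma}\label{nullform}
Suppose that $c_I=c_J=c_K=c$, and let $v=(u^J,u^K)$. Then for $r\ge1$
$$|Q^I_{JK}|_n\le C|v'|_{n+1}\sum_{\ord\Gamma\le n+1}|\bar\partial\Gamma v|.$$
\end{lemma}

\pf{Lemma \ref{nullform}}
With $\xi=(-c,x/r)$ we have $\partial_j=\xi_j\partial_r+\bar\partial_j$. Using this twice gives $\partial_j\partial_kv=\xi_j\xi_k\partial_r^2v+O(|\bar\partial\partial v|)$. By \eqref{null}, the terms of $Q^I_{JK}$ without a factor $\bar\partial$ cancel. This gives the case $n=0$.

A translation applied to a bilinear form in \eqref{nonlin} produces the two Leibniz terms. A rotation produces these and one more form of the same type, whose symbol is the derivative of the original symbol along a rotation. The cone in \eqref{null} is rotation invariant, so the new symbol also vanishes on it. The general case follows by induction.\qed

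\medskip
Sobolev's inequality on $[R,R+1]\times S^2$ and on $\ext\cap\{|x|<3\}$ gives (see \cite{Kl86})
\begin{equation}\label{sobolev}
\la x\ra|h(x)|\le C\sum_{|\alpha|\le2}\|Z^\alpha h\|_2\le C\|\,|h|_{2m}\|_2.
\end{equation}

\section{Global Existence.}

We now prove Theorem \ref{thm1}. We use the local theory of \cite[Theorem 9.4 and Lemma 9.6]{KSS}, which applies to symmetric multiple speed systems as explained in \cite[\S5]{MNS}. Smooth, compatible, compactly supported data with small gradient give a smooth solution for a short time. This solution vanishes for large $x$, and it can be continued as long as $u'$ stays small and $\partial^{\le2}u$ stays bounded.

Assume first that the data have compact support. No constant will depend on the support. Set
$$k=14m,\qquad N=2k,\qquad\delta=\tfrac1{20},\qquad n_j=2k-2m-4mj,$$
so that $n_3=k$. Fix $\eta$ as in Proposition \ref{energy}. Solving the equation for the higher time derivatives at $t=0$, we find for small $\e$ that
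$$\la x\ra|u(0,x)|_{2k}+\la x\ra^2|u'(0,x)|_{2k}\le C\e.$$
In particular $\E(0)\le C\e$. We shall assume that on $[0,T]$
\begin{equation}\label{boot}
|\partial u^I|_k\le\eta\min\bigl\{\tau^{-1},\ \la r\ra^{-1}q_I^{-3/4}\bigr\},\qquad1\le I\le D,
\end{equation}
and prove the same bound with $C\e$ in place of $\eta$. If $C\e\le\eta/2$, a continuity argument then gives a global solution with the stated decay.

By Proposition \ref{energy} and \eqref{sobolev},
\begin{equation}\label{step0}
|u'|_{n_0}\le C\e\tau^\delta\la r\ra^{-1}.
\end{equation}
We improve this in three steps. In each we apply Proposition \ref{pointwise} to $u^I/(C\e)$ with $c=c_I$.

\medskip\noindent{\it Step 1.}
By \eqref{leibniz}, \eqref{boot} and \eqref{step0},
$$|Q|_{n_0-1}\le C\e\tau^\delta\la r\ra^{-2}q^{-3/4}.$$
Take $(a,b,\kappa)=(\delta,\frac34,\frac34-2\delta)$ and $n=n_1$. The integral in \eqref{pt3} is at most
$$C\e\sum_J\int_{\Sigma(t,x)}\tau^\delta r^{-1}q_J^{-3/4}\,dt.$$
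If $c_J\ne c_I$, the $J$th integral is $O(q_I^{-\kappa})$, by Lemma \ref{ray} with $\nu=\delta+\kappa$ and the bound $q_I\le C\tau$. If $c_J=c_I$, it is $O(\tau^\delta q_I^{-3/4}\log(2+r))$. Hence
\begin{equation}\label{step1}
|\partial u^I|_{n_1}\le C\e\tau^{1/10}\la r\ra^{-1}q_I^{-3/4}.
\end{equation}
For $r\le1$, where $q_I$ is comparable to $\tau$, this follows instead from \eqref{pt1}.

\medskip\noindent{\it Step 2.}
By \eqref{step1},
$$|Q|_{n_1-1}\le C\e^2\tau^{1/5}\la r\ra^{-2}q^{-3/2}.$$
Take $(a,b,\kappa)=(\frac15,\frac32,\frac34)$. We use \eqref{pt2} with $n=n_2+1$ and \eqref{pt3} with $n=n_2$. We claim that
\begin{equation}\label{claim}
\int_{\Sigma(t,x)}r|Q^I_{JK}|_{n_2}\,dt\le C\e^2q_I^{-3/4}.
\end{equation}
There are three cases.
\begin{enumerate}
\item[(i)] Neither $c_J$ nor $c_K$ equals $c_I$. The integrand is at most $C\e^2\tau^{1/5}r^{-1}(q_J^{-3/2}+q_K^{-3/2})$. Use $q_I\le C\tau$ and Lemma \ref{ray} with $\nu=\frac15+\frac34$.
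\item[(ii)] Exactly one of them, say $c_J$, equals $c_I$. The integrand is at most $C\e^2q_I^{-3/4}\tau^{1/5}r^{-1}q_K^{-3/4}$. Use Lemma \ref{ray} with $\nu=\frac15$.
\item[(iii)] Both equal $c_I$. By Lemma \ref{nullform}, \eqref{step1} and \eqref{pt2}, the integrand is at most $C\e^2q_I^{-3/4}r^{-1}\tau^{1/10-3/4}\le C\e^2q_I^{-3/4}r^{-3/2}$.
\end{enumerate}
This proves \eqref{claim}. Using \eqref{pt1} again for $r\le1$, we obtain
\begin{equation}\label{step2}
|\partial u^I|_{n_2}\le C\e\la r\ra^{-1}q_I^{-3/4}.
\end{equation}

\medskip\noindent{\it Step 3.}
Now $|Q|_{n_2-1}\le C\e^2\la r\ra^{-2}q^{-3/2}$. Take $(a,b,\kappa)=(0,\frac32,1)$ and $n=n_3=k$. For $r\le c_It/2$, \eqref{pt1} gives $|\partial u^I|_k\le C\e\tau^{-1}$. For $r\ge c_It/2$ the same bound follows from \eqref{step2}. This and \eqref{step2} are the required improvement of \eqref{boot}.

\medskip
For general data, multiply $(f,g)$ by $\tilde\chi(x/R)$ with $R\ge1$. This preserves compatibility and increases $\|(f,g)\|_{N,1}$ by at most a fixed factor, so we obtain global solutions $u_R$. If $u$ is a solution with small gradient and $\tilde u$ is any smooth solution, then $|\Box_\gamma(u-\tilde u)|\le C|(u-\tilde u)'|$ on compact sets. By the energy inequality on cones, they agree for $|x|\le R-2t$ if their data agree for $|x|\le R$. Hence, on each compact set, $u_R$ is independent of $R$ for large $R$. The limit is the desired solution, and the same argument shows that it is unique.\qed

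\section{Quasimodes and Blow-up.}

In this section we prove Theorem \ref{thm2}, so we assume that \eqref{Q} fails.

\begin{lemma}\label{quasi}
There are a sequence $\lambda\to\infty$ and real functions $\psi=\psi_\lambda$, lying in the domain of every power of $\Lambda$ and vanishing for $|x|\ge5$, such that for every $j$
$$\|\psi\|_2=1,\qquad\|\psi\|_{H^j}\le C_j\lambda^j,\qquad\|(\Delta+\lambda^2)\psi\|_{H^j}=O(\lambda^{-\infty}).$$
\end{lemma}

\pf{Lemma \ref{quasi}}
Since \eqref{Q} fails for every $M$, there are $\lambda\to\infty$ and normalized $\psi_0$, supported in $|x|\le4$, with $\|(\Delta+\lambda^2)\psi_0\|_2=O(\lambda^{-\infty})$. Passing to a real or imaginary part, we may take $\psi_0$ real. Let $\varphi\in C_0^\infty(-1,1)$ be real and even with integral one, and put
$$\psi=2\int\varphi(t)\cos(\lambda t)\cos(t\Lambda)\psi_0\,dt
=\bigl(\hat\varphi(\Lambda-\lambda)+\hat\varphi(\Lambda+\lambda)\bigr)\psi_0.$$
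The support property follows from finite propagation speed. The operator on the right commutes with $\Delta$ and is $O(\lambda^j)$ from $L^2$ to $H^j$. For $s\ge0$ we have $|\hat\varphi(s-\lambda)-1|\le C|s^2-\lambda^2|$ and $\hat\varphi(s+\lambda)=O(\lambda^{-\infty})$. Thus $\|\psi-\psi_0\|_2\to0$, and we may normalize $\psi$.\qed

\medskip
By the Schwarz and Poincar\'e inequalities,
\begin{equation}\label{coupling}
1=\|\psi^2\|_1\le C\|\psi^2\|_2\le C'\|\nabla(\psi^2)\|_2.
\end{equation}
These are the only lower bounds on $\psi$ that we need.

Given $N$, we fix a large number $L\ge10$ and set
$$\sigma=\lambda^{-L},\qquad T=\lambda^{3L+2},\qquad\e=\lambda^{-4L/5}.$$
Then $T\le\e^{-4}$. The data that we construct will be $O(\sigma\lambda^{C_N})$ in $C^N$, with $C_N$ independent of $L$. So they have size at most $\e$ if $L$, and then $\lambda$, is large.

Call a function on $[-1,T]\times\ext$ negligible if each of its derivatives is $O(\lambda^{-\infty})$ in $L^\infty_tL^2_x$. By Duhamel's formula, the Dirichlet solution of $\Box_cU=0$ with the Cauchy data of $e^{ic\lambda t}\psi$ differs negligibly from $e^{ic\lambda t}\psi$. Fix a smooth $\beta(t)$ with $\beta=0$ for $t\le-1$ and $\beta=1$ for $t\ge-1/2$. We use it to switch on the interactions before time zero, so that the data at time zero are automatically compatible.

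\begin{lemma}\label{resonance}
Let $c\in\{1,9\}$. Let $\phi$ be smooth on $[0,T]\times\overline\ext$, vanish on $\partial\K$, and satisfy $\|\phi(t)\|_2\le\lambda^C$. Suppose that, uniformly on $[0,T]$,
$$\int\psi\,\Box_c\phi\,dx=\sum_{|j|\le9}a_je^{ij\lambda t}+O(\lambda^{-\infty}),$$
where the $a_j$ are independent of $t$ and $|a_j|\le\lambda^C$. Then $y(t)=\int\psi\phi\,dx$ satisfies
$$\frac1T\int_{T/4}^{3T/4}|y|\,dt\ge\frac{|a_c|T}{C\lambda}-O(\lambda^{-\infty}).$$
\end{lemma}

\pf{Lemma \ref{resonance}}
Green's formula gives $y''+c^2\lambda^2y=\sum a_je^{ij\lambda t}+O(\lambda^{-\infty})$. Integrate this against $\omega(t/T)e^{-ic\lambda t}$, where $\omega\in C_0^\infty(\frac14,\frac34)$ has integral one. The right side gives $a_cT+O(\lambda^{-\infty})$. After integration by parts, the left side is at most $C\lambda T^{-1}\int_{T/4}^{3T/4}|y|\,dt$.\qed

\medskip
The next lemma is Nirenberg's substitution. It holds for every obstacle and every $T$.

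\begin{lemma}\label{nirenberg}
Let $\N(u,v)$ be a bilinear form in $u'$ and $v'$. Let $u,\phi$ be smooth complex Dirichlet solutions of $\Box_1u=0$ and $\Box_1\phi=\N(u,\phi)$ on $[0,T]$, vanishing for large $x$. Suppose that $z\in\mathbb C$, that $|z\phi(0,\cdot)|\le1/2$, and that $z\phi(t_0,x_0)=-1$ at some point. Then the Cauchy data of $(u,\log(1+z\phi))$ are compatible for
\begin{equation}\label{nsys}
\Box_1u=0,\qquad\Box_1v=\N(u,v)-Q_0(v,v),
\end{equation}
and \eqref{nsys} has no smooth Dirichlet solution on $[0,T]$ with these data.
\end{lemma}

\pf{Lemma \ref{nirenberg}}
The second equation is equivalent to $\Box_1e^v=\N(u,e^v)$. Hence $\log(1+z\phi)$ solves it for a short time, which gives compatibility. If $v$ were a smooth solution on $[0,T]$, linear uniqueness would give $e^v-1=z\phi$. Then $e^v$ would vanish at $(t_0,x_0)$.\qed

\pf{Theorem \ref{thm2} for \eqref{ex1}}
Let $U$ be the Dirichlet solution of $\Box_1U=0$ with data $(\psi,i\lambda\psi)$. For $\zeta\in\mathbb C$, let $\phi^\zeta$ be the Dirichlet solution of
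$$\Box_1\phi=\zeta\beta Q_0(U,\phi)+\tfrac12\zeta[\Box_1,\beta]|U|^2,\qquad\phi=\bar U\ \text{ for }t\le-1.$$
It is smooth, and for $t\ge0$ it solves $\Box_1\phi=Q_0(\zeta U,\phi)$. Iteration of Duhamel's formula in the energy space shows that $\phi^\zeta=\sum\zeta^j\phi_j$ is entire in $\zeta$. Since $\Box_1|U|^2=2Q_0(U,\bar U)$, we have
$$\phi_0=\bar U,\qquad\phi_1=\tfrac12\beta|U|^2.$$
Thus, for $0\le t\le T$ and up to a negligible function,
$$\Box_1\phi_2=\tfrac12Q_0(U,|U|^2)=-e^{i\lambda t}\psi|\nabla\psi|^2.$$
By the energy inequality $\phi_2$ is polynomially bounded. So Lemma \ref{resonance} applies, with $c=1$ and
$$a_1=-\tfrac14\|\nabla(\psi^2)\|_2^2.$$
By \eqref{coupling}, there is a $t_0\in[0,T]$ with $|\int\psi\phi_2(t_0)\,dx|\ge T/(C\lambda)$. Cauchy's inequality then provides a $\zeta$ with $|\zeta|=\sigma$ and
$$\Bigl|\int\psi\phi^\zeta(t_0)\,dx\Bigr|\ge\frac{\sigma^2T}{C\lambda}=\frac\lambda{C\sigma}.$$
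For large $\lambda$ there is therefore an $x_0$ such that $z=-1/\phi^\zeta(t_0,x_0)$ satisfies $|z|\le\sigma$.

On $[-1,0]$ the coefficients $\zeta\beta U'$ are bounded in $C^{N+3}$ if $L$ is large. The energy inequality and \eqref{elliptic} then give $|\partial^{\le N+1}\phi^\zeta(0,\cdot)|\le C\lambda^{C_N}$, with $C_N$ independent of $L$. So the Cauchy data of $(\zeta U,\log(1+z\phi^\zeta))$ are $O(\sigma\lambda^{C_N})$ in $C^N$. They vanish for $|x|\ge7$. Lemma \ref{nirenberg} completes the proof.\qed

\pf{Theorem \ref{thm2} for \eqref{ex2}}
Put $u^1=\sigma\cos(t\Lambda)\psi$ and $u^2=\sigma\cos(7t\Lambda)\psi$. Because $1^2+7^2=2\cdot5^2$,
$$\Box_5(u^1u^2)=2\partial_tu^1\partial_tu^2-50\nabla u^1\cdot\nabla u^2+G,$$
where
$$G=24\bigl(u^1(\Delta+\lambda^2)u^2-u^2(\Delta+\lambda^2)u^1\bigr)$$
is negligible. Let $w$ solve $\Box_5w=\beta G$, put $u^3=u^1u^2-w$, and let $u^4$ solve $\Box_9u^4=\beta\,\partial_tu^1\partial_tu^3$. Here $w$ and $u^4$ vanish on $\partial\K$ and for $t\le-1$. Then $w$ is negligible, and the equations for $u^1,\dots,u^4$ in \eqref{ex2} hold for $t\ge-1/2$.

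On $[-1,0]$ the forcing term $|\partial u^4|^2$ is small in a high Sobolev norm. By the local theory, the equations for $u^5,u^6$ have a small smooth Dirichlet solution there which vanishes for $t\le-1$. The Cauchy data of $(u^1,\dots,u^6)$ at $t=0$ are compatible, vanish for $|x|\ge15$, and are $O(\sigma\lambda^{C_N})$ in $C^N$.

Suppose that these data gave a smooth solution on $[0,T]$. By linear uniqueness, its first four components would be the functions above. Up to a negligible function,
$$\partial_tu^1\partial_tu^3=\sigma^3\lambda^2\bigl(-2\cos9\lambda t+\tfrac12\cos7\lambda t+\tfrac32\cos5\lambda t\bigr)\psi^3.$$
So Lemma \ref{resonance} applies to $\phi=\partial_tu^4$, with $c=9$ and $|a_9|=9\sigma^3\lambda^3\|\psi^2\|_2^2$. By \eqref{coupling}, the function $y=\int\psi\,\partial_tu^4\,dx$ satisfies
\begin{equation}\label{lower}
\frac1T\int_{T/4}^{3T/4}|y|\,dt\ge C^{-1}\sigma^3\lambda^2T=C^{-1}\lambda^4.
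\end{equation}

On the other hand,
$$\Box_2u^5+\Box_3u^6=|\partial u^4|^2+|\partial u^5|^2+|\partial u^6|^2.$$
Let $\Psi=\omega(t/T)\psi(x)$, where now $\omega\in C_0^\infty(0,1)$ is real and equals one on $[\frac14,\frac34]$. Multiply by $\Psi^2$ and integrate by parts once. There are no boundary terms, and the left side is at most
$$C\iint|\Psi|\,|\Psi'|\,(|\partial u^5|+|\partial u^6|)\,dx\,dt.$$
Absorbing the terms in $u^5$ and $u^6$, we get
$$\iint\Psi^2|\partial u^4|^2\,dx\,dt\le C\iint|\Psi'|^2\,dx\,dt\le C\lambda^2T.$$
Since $|y|^2\le C\int\psi^2|\partial_tu^4|^2\,dx$, the left side of \eqref{lower} is at most $C\lambda$. This is a contradiction for large $\lambda$.\qed

\section{Slowly Decaying Data.}

It remains to prove Theorem \ref{thm3}. Slowly decaying data can produce a static field near the obstacle for a long time. We shall show that this field amplifies the waves that bounce between the ends of the cylinder.

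Choose Euclidean coordinates $y=(y',y_3)$ in which the cylinder is $\{|y'|<a,\ 0<y_3<d\}$. Let $h$ be the harmonic function in $\ext$ which vanishes on $\partial\K$ and tends to one at infinity. Then $h>0$ in $\ext$ and $\partial_x^\alpha(h-1)=O(r^{-1-|\alpha|})$. By Hopf's lemma, the average $H(y')=d^{-1}\int_0^dh\,dy_3$ satisfies
$$\Delta_{y'}H=d^{-1}\bigl(\partial_{y_3}h(y',0)-\partial_{y_3}h(y',d)\bigr)>0.$$
So $H$ is not constant. Hence we can choose $\partial_*\in\{\partial_{y_1},\partial_{y_2}\}$ and a real $\varphi\in C_0^\infty(\{|y'|<a\})$ with $\|\varphi\|_2=1$ and
$$\gamma_0=\int\varphi^2\,\partial_*H\,dy'\ne0.$$
Our system is \eqref{nsys}, with the null form
$$\N(u,v)=\partial_*u\,\partial_tv-\partial_tu\,\partial_*v.$$

For $\lambda\in\pi d^{-1}\mathbb N$, let $\psi=(2/d)^{1/2}\varphi(y')\sin\lambda y_3$ in the cylinder and $\psi=0$ elsewhere. This function lies in the domain of every power of $\Lambda$. As $\lambda\to\infty$,
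$$\|\psi\|_2=1,\qquad\|(\Delta+\lambda^2)\psi\|_2=O(1),\qquad\int\psi^2\,\partial_*h\,dx\to\gamma_0.$$
In passing, \eqref{persist} with $t$ a small multiple of $\lambda$ shows that \eqref{poly} fails here for every $\delta>1$. In particular, \eqref{exp} fails.

Put $T=\lambda^{1/2}$, and let $U$ be the Dirichlet solution of $\Box_1U=0$ with data $(\psi,i\lambda\psi)$. The energy inequality gives $\|\partial_tU-i\lambda e^{i\lambda t}\psi\|_2\le C|t|$. Therefore, uniformly for $-1\le t\le T$,
\begin{equation}\label{average}
\lambda^{-2}\int|\partial_tU|^2\,\partial_*h\,dx\to\gamma_0.
\end{equation}
With $\beta$ as in \S7, let $\phi^\zeta$ be the Dirichlet solution of
$$\Box_1\phi=\zeta\beta\,\partial_*h\,\partial_t\phi,\qquad\phi=U\ \text{ for }t\le-1.$$
It is smooth and entire in $\zeta$, and for $t\ge0$ it vanishes when $|x|\ge t+3$. The identity
$$\frac d{dt}\|\phi'\|_2^2=2\beta\re\zeta\int|\partial_t\phi|^2\,\partial_*h\,dx$$
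shows that
\begin{equation}\label{strip}
\|\partial\phi^\zeta(t)\|_2\le C\lambda e^{CT|\re\zeta|},\qquad-1\le t\le T.
\end{equation}

\begin{lemma}\label{amplify}
Let $p'<1$ and $L>0$. For all large $\lambda$ there is a $\zeta$ with $|\zeta|\le T^{-p'}$ such that $|\phi^\zeta|\ge\lambda^L$ at some point of $[0,T]\times\ext$.
\end{lemma}

\pf{Lemma \ref{amplify}}
Fix a nonzero $\omega\in C_0^\infty(0,1)$ with $\omega\ge0$, and consider the entire functions
$$\Phi_\lambda(\xi)=\frac1{\lambda^2T}\iint\omega(t/T)\,\partial\phi^{\xi/T}\cdot\partial\bar U\,dx\,dt.$$
By \eqref{strip}, $|\Phi_\lambda(\xi)|\le Ce^{C|\re\xi|}$. We also have
$$\frac d{dt}\int\partial\phi^\zeta\cdot\partial\bar U\,dx=\zeta\beta\int\partial_*h\,\partial_t\phi^\zeta\,\partial_t\bar U\,dx.$$
Differentiating at $\zeta=0$ and using \eqref{average}, we get
\begin{equation}\label{derivative}
\frac{d\Phi_\lambda}{d\xi}(0)\to\gamma_0\int s\,\omega(s)\,ds\ne0.
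\end{equation}

Suppose that the lemma failed along a sequence $\lambda\to\infty$. Moving the derivative off $\phi^{\xi/T}$ by integration by parts, we would get
$$|\Phi_\lambda(\xi)|\le\lambda^{L+C}\qquad\text{for }|\xi|\le T^{1-p'}=\lambda^{(1-p')/2}.$$
By Cauchy's inequality, each Taylor coefficient of $\Phi_\lambda$ of order greater than $2(L+C)/(1-p')$ would tend to zero. By Montel's theorem, a subsequence of the $\Phi_\lambda$ would then converge locally uniformly to a polynomial. This polynomial is bounded on the imaginary axis, so it is constant. That contradicts \eqref{derivative}.\qed

\medskip
Given $N$ and $0\le p<1$, choose $p<p'<1$ and a large $L$. Take $\zeta$ and a point $(t_0,x_0)$ as in the lemma, and put $z=-1/\phi^\zeta(t_0,x_0)$. Let $u$ be the Dirichlet solution of $\Box_1u=0$ with data $(\zeta\tilde\chi(x/T)h,0)$. These data are compatible because $h$ is harmonic, and
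$$\|(\zeta\tilde\chi(\cdot/T)h,0)\|_{N,p}\le C|\zeta|T^p\le CT^{p-p'}\to0.$$
By finite propagation speed, $u=\zeta h$ for $|x|\le3T-t$. For $0\le t\le T$ this region contains the support of $\phi^\zeta$. Hence $\Box_1\phi^\zeta=\N(u,\phi^\zeta)$ on $[0,T]$.

As in \S7, $|\partial^{\le N+1}\phi^\zeta(0,\cdot)|\le C\lambda^{C_N}$ with $C_N$ independent of $L$. So the Cauchy data of $\log(1+z\phi^\zeta)$ vanish for $|x|\ge3$ and have norm $O(\lambda^{C_N-L})$, which tends to zero if $L>C_N$. By Lemma \ref{nirenberg}, there is no smooth solution on $[0,T]$ with these data. This proves Theorem \ref{thm3}.\qed

\begin{thebibliography}{99}

\bibitem{AZ} J. Anderson and S. Zbarsky, {\it Stability and instability of traveling wave solutions to nonlinear wave equations}, arXiv:2008.05006.

\bibitem{BCPS} G. Benomio, A. C\'ardenas-Avenda\~no, F. Pretorius and A. Sullivan, {\it On turbulence for spacetimes with stable trapping}, arXiv:2411.17445.

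\bibitem{BP} J.-F. Bony and V. Petkov, {\it Resolvent estimates and local energy decay for hyperbolic equations}, Ann. Univ. Ferrara {\bf 52} (2006).

\bibitem{Burq} N. Burq, {\it D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}, Acta Math. {\bf 180} (1998).

\bibitem{CSGS} S. N. Chandler-Wilde, E. A. Spence, A. Gibbs and V. P. Smyshlyaev, {\it High-frequency bounds for the Helmholtz equation under parabolic trapping and applications in numerical analysis}, SIAM J. Math. Anal. {\bf 52} (2020); arXiv:1708.08415.

\bibitem{Ch} H. Christianson, {\it Applications of cutoff resolvent estimates to the wave equation}, Math. Res. Lett. {\bf 16} (2009); arXiv:0709.0555.

\bibitem{Chr} D. Christodoulou, {\it Global solutions of nonlinear hyperbolic equations for small initial data}, Comm. Pure Appl. Math. {\bf 39} (1986).

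\bibitem{DZ} S. Dyatlov and M. Zworski, {\it Mathematical theory of scattering resonances}, Grad. Stud. Math. {\bf 200}, Amer. Math. Soc., 2019.

\bibitem{KK} S. Katayama and H. Kubo, {\it An alternative proof of global existence for nonlinear wave equations in an exterior domain}, J. Math. Soc. Japan {\bf 60} (2008); arXiv:0706.1833.

\bibitem{KSS} M. Keel, H. Smith and C. D. Sogge, {\it Global existence for a quasilinear wave equation outside of star-shaped domains}, J. Funct. Anal. {\bf 189} (2002).

\bibitem{KM} C. Kehle and G. Moschidis, {\it Weakly turbulent dynamics on Schwarzschild-AdS black hole spacetimes}, arXiv:2604.12118.

\bibitem{Kl80} S. Klainerman, {\it Global existence for nonlinear wave equations}, Comm. Pure Appl. Math. {\bf 33} (1980).

\bibitem{Kl86} S. Klainerman, {\it The null condition and global existence to nonlinear wave equations}, Lectures in Appl. Math. {\bf 23} (1986).

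\bibitem{LP} P. D. Lax and R. S. Phillips, {\it Scattering theory}, revised edition, Academic Press, 1989.

\bibitem{MNS} J. Metcalfe, M. Nakamura and C. D. Sogge, {\it Global existence of solutions to multiple speed systems of quasilinear wave equations in exterior domains}, Forum Math. {\bf 17} (2005); arXiv:math/0409362.

\bibitem{MNS2} J. Metcalfe, M. Nakamura and C. D. Sogge, {\it Global existence of quasilinear, nonrelativistic wave equations satisfying the null condition}, Japan. J. Math. {\bf 31} (2005); arXiv:math/0409363.

\bibitem{MS} J. Metcalfe and C. D. Sogge, {\it Hyperbolic trapped rays and global existence of quasilinear wave equations}, Invent. Math. {\bf 159} (2005).

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, {\it A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. {\bf 234} (2001).

\bibitem{ShTs} Y. Shibata and Y. Tsutsumi, {\it On a global existence theorem of small amplitude solutions for nonlinear wave equations in an exterior domain}, Math. Z. {\bf 191} (1986).

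\bibitem{SiTu} T. Sideris and S.-Y. Tu, {\it Global existence for systems of nonlinear wave equations in 3D with multiple speeds}, SIAM J. Math. Anal. {\bf 33} (2001).

\bibitem{SS} H. Smith and C. D. Sogge, {\it Global Strichartz estimates for nontrapping perturbations of the Laplacian}, Comm. Partial Differential Equations {\bf 25} (2000).

\bibitem{St} P. Stefanov, {\it Quasimodes and resonances: sharp lower bounds}, Duke Math. J. {\bf 99} (1999).

\bibitem{V} G. Vodev, {\it Semi-classical resolvent estimates and regions free of resonances}, Math. Nachr. {\bf 287} (2014).

\bibitem{Y} K. Yokoyama, {\it Global existence of classical solutions to systems of wave equations with critical nonlinearity in three space dimensions}, J. Math. Soc. Japan {\bf 52} (2000).

\end{thebibliography}

\end{document}
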